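# The Stackelberg Minimum Spanning Tree Game Has No Constant-Factor Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Stackelberg minimum spanning tree game, a leader prices some edges of a graph and a follower then buys a minimum spanning tree. Cardinal et al. (2007) showed that maximizing the leader's revenue is APX-hard and $O(\log n)$-approximable, and asked whether a constant-factor approximation exists. We prove that approximation within any constant factor is NP-hard. Under the Exponential Time Hypothesis, we also rule out the ratio $\sqrt{\log n}/(\log\log n)^{O(1)}$. Both proofs amplify a gap by recursively substituting rescaled copies of an instance, following an idea of Fotakis, Kaporis, Lianeas and Spirakis for bottleneck routing games.

## 1. Introduction

An instance of **StackMST** is an $n$-vertex multigraph with red and blue edges. The red edges have fixed nonnegative costs and contain a spanning tree. The leader assigns nonnegative prices to the blue edges. The follower buys a minimum spanning tree, breaking ties in favour of blue edges. The leader's revenue is the total price of the blue edges bought, and $\mathrm{OPT}$ denotes its maximum.

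### Previous results

Cardinal, Demaine, Fiorini, Joret, Langerman, Newman and Weimann [1] introduced the problem. They proved that it is APX-hard, and that the best uniform price gives an $O(\log n)$-approximation. They wrote that "a central open question about StackMST is to determine if it admits a constant factor approximation algorithm."

Bilò, Gualà, Leucci and Proietti [2] gave a $(7/4+\varepsilon)$-approximation for complete graphs, and listed the same question as their most important open problem. StackMST is NP-hard on planar graphs and polynomial on graphs of bounded treewidth [3]. The logarithmic guarantee extends to general single-follower pricing games [4]. The shortest-path analogue is hard to approximate within $2-o(1)$ [5].

To our knowledge, APX-hardness has remained the best lower bound for StackMST under any standard assumption.

### New results

**Theorem 1.** For every constant $c\ge1$, it is NP-hard to approximate StackMST within a factor $c$.

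**Theorem 2.** There is a constant $C$ such that, unless the Exponential Time Hypothesis (ETH) fails, no polynomial-time algorithm approximates StackMST within a factor $\sqrt{\log n}/(\log\log n)^{C}$ for all large $n$.

Both theorems hold when the red edges form a path, and both apply even to estimating $\mathrm{OPT}$. Theorem 1 settles the question of [1]. Under ETH, Theorem 2 places the optimal ratio between $(\log n)^{1/2-o(1)}$ and $O(\log n)$. We do not determine the exact exponent.

### Method

Fotakis, Kaporis, Lianeas and Spirakis [6] study edge removal in bottleneck routing games. They replace the edges of a hard gadget by rescaled copies of a gap instance, and iterate to amplify the gap. StackMST is a natural target for this idea. The leader effectively deletes the blue edges she does not want to sell, and the price of each remaining edge is limited by a bottleneck path between its ends [1].

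The new difficulty is that revenue adds up over the levels of the recursion. The leader may give up some levels to make later ones easier. We therefore replace the disjoint-paths gadget of [6] by Label Cover gadgets that stay hard when their resources are duplicated. We use $s$ gadgets of increasing strength and repeat them periodically. On a satisfiable formula, the leader earns at every level. On an unsatisfiable one, she earns essentially once per period, unless she uses up a resource that never regenerates.

Logarithms are to base 2.

## 2. Layered instances

A *layered instance* consists of:

- a vertex set and a set of blue edges;
- $T$ partitions of the vertex set into *level-$h$ clusters*, $h=1,\dots,T$, each partition refining the previous one;
- costs $c_1>\dots>c_T>c_{T+1}=0$.

To define the red edges, order the vertices so that every cluster is an interval. Join consecutive vertices by a red edge of cost $c_h$, where $h$ is the first level that separates them, or $h=T+1$ if no level does. The components of the red edges of cost at most $c_{h+1}$ are then exactly the level-$h$ clusters.

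Let $F_1,\dots,F_T$ be disjoint sets of blue edges. Write $F_{>h}=\bigcup_{j>h}F_j$, and define $F_{\ge h}$ similarly. The edges of $F_{>h}$ define a multigraph on the level-$h$ clusters. We call its connected components the *$h$-components*.

The sequence $(F_h)$ is *admissible* if, for every $h$, the set $F_h$ is a forest after each $h$-component is contracted to a point. Loops and parallel pairs count as cycles. Deleting edges preserves admissibility.

**Lemma 3.** In a layered instance, $\mathrm{OPT}$ is the maximum of $\sum_h c_h|F_h|$ over admissible sequences. The union of an admissible sequence is a forest.

*Proof.* Given an admissible sequence, price $F_h$ at $c_h$ and all other blue edges above $c_1$. When Kruskal's algorithm reaches weight $c_h$, its components are the $h$-components. It therefore buys all of $F_h$. This proves one inequality and the last assertion.

Conversely, fix any prices and the follower's tree. No edge of this tree has weight above $c_1$. Let $F_h$ consist of its blue edges with price in $(c_{h+1},c_h]$. The vertices of each $h$-component are connected by edges of weight at most $c_{h+1}$. In a minimum spanning tree, the edges of weight above $c_{h+1}$ remain acyclic when all edges of weight at most $c_{h+1}$ are contracted. So $(F_h)$ is admissible, and the revenue is at most $\sum_h c_h|F_h|$. ∎

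## 3. A gadget that tolerates duplication

A Label Cover instance is a simple bipartite graph with sides $U$ and $Z$, with a map $\pi_{uz}:\Sigma_1\to\Sigma_2$ on each edge $uz$. A labelling gives each $u\in U$ a label $a_u\in\Sigma_1$ and each $z\in Z$ a label $b_z\in\Sigma_2$. It satisfies $uz$ if $\pi_{uz}(a_u)=b_z$. We use the following standard consequence of the PCP theorem and parallel repetition.

**Fact A** ([7, 8, 9]). For every $\gamma>0$ there are finite alphabets $\Sigma_1,\Sigma_2$, integers $d_1,d_2\ge2$, and a polynomial-time reduction from 3SAT to Label Cover with these properties. Every vertex of $U$ has degree $d_1$ and every vertex of $Z$ has degree $d_2$. If the formula is satisfiable, some labelling satisfies all edges. Otherwise, every labelling satisfies at most a $\gamma$ fraction of them.

A *$(\beta,q,\Delta)$-gadget* has a set $U$ of *agents* and a set $W$ of *hubs*, with $|W|=\beta|U|$. Each agent owns $\beta q$ *ports*, and each hub owns $q$ ports. The set $P$ of agent ports and the set $Q$ of hub ports thus have equal size. The gadget also has a bipartite graph $\Gamma$ between $P$ and $Q$, of maximum degree at most $\Delta$.

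A set $Y\subseteq W$ *serves* an agent $u$ if every port of $u$ has a $\Gamma$-neighbour owned by a hub in $Y$.

**Lemma 4.** For all positive integers $K,s$ there are positive integers $\beta,q,\Delta$ with $q\ge2$, and a polynomial-time map from 3CNF formulas $\varphi$ to $(\beta,q,\Delta)$-gadgets, such that:

- **(Y)** If $\varphi$ is satisfiable, then $U\cup W$ can be partitioned into $|U|$ *teams* so that $\Gamma$ has a perfect matching whose edges all lie within teams. Moreover, every team has a $\Gamma$-edge to another team.
- **(N)** Suppose $\varphi$ is unsatisfiable. Let $U'\subseteq U$, and let $Y_u$ serve $u$ for each $u\in U'$. If every hub belongs to at most $K$ of the sets $Y_u$, then $|U'|\le|U|/s$.

*Proof.* Apply Fact A with $\gamma=1/(sK)$, and write $N(\cdot)$ for neighbourhoods in the Label Cover graph. The agents are the vertices of $U$. Following Feige's partition systems [9], the hubs are the pairs $(z,f)$ with $z\in Z$ and $f:\Sigma_2\to N(z)$.

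For $u\in U$ and $a\in\Sigma_1$, define
$$W(u)=\{(z,f): z\in N(u)\},\qquad B(u,a)=\{(z,f)\in W(u): f(\pi_{uz}(a))=u\}.$$
Call $B(u,a)$ a *bundle* of $u$. Every bundle has size $\beta=d_1d_2^{|\Sigma_2|-1}$. Also $|W|=\beta|U|$ and $|W(u)|=\beta d_2$. Set $q=2^{\beta d_2}$ and $\Delta=\beta d_2q$.

A *test* for $u$ is a subset of $W(u)$ that meets every bundle of $u$. The set $W(u)$ is a test, and there are fewer than $q$ others, which we call *proper*. Assign one port of $u$ to each proper test, and all remaining ports to $W(u)$. Join each agent port to all ports of all hubs in its test. This defines $\Gamma$, and its degrees are at most $\Delta$.

*Proof of (Y).* Take a labelling that satisfies all edges. The hub $(z,f)$ lies in $B(u,a_u)$ exactly when $u=f(b_z)$. Hence the teams $\{u\}\cup B(u,a_u)$ partition $U\cup W$.

Within the team of $u$, first match the port of each proper test to a port of a hub that lies in both the test and $B(u,a_u)$. This is possible because each hub has $q$ ports and there are fewer than $q$ proper tests. The remaining ports of $u$ are adjacent to all hub ports of the team, so the matching can be completed. These ports also have neighbours in other teams, since $|W(u)|>\beta$.

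*Proof of (N).* The set $Y_u$ meets every test for $u$. It therefore contains a bundle $B(u,a_u)$, since otherwise $W(u)\setminus Y_u$ would be a test. Let
$$\Lambda_z=\{\pi_{uz}(a_u):u\in U'\cap N(z)\}.$$
Suppose $\Lambda_z$ contains $K+1$ distinct labels. They come from $K+1$ distinct agents. Choose $f$ mapping each of these labels to its agent. Then $(z,f)$ lies in $K+1$ of the sets $Y_u$, a contradiction. So $|\Lambda_z|\le K$.

Label each $u\in U'$ by $a_u$, and each $z$ with $\Lambda_z\neq\emptyset$ by a uniformly random element of $\Lambda_z$. The expected fraction of satisfied edges is at least $|U'|/(K|U|)$. This is at most $\gamma$, so $|U'|\le|U|/s$. ∎

## 4. Proof of Theorem 1

### 4.1 The construction

Fix a positive integer $s$ and a formula $\varphi$. Put $K_1=1$. For $j=1,\dots,s$ in turn, apply Lemma 4 to $\varphi$ with parameters $(K_j,s)$. This gives a $(\beta_j,q_j,\Delta_j)$-gadget $(U_j,W_j,P_j,Q_j,\Gamma_j)$. Then set
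$$L_j=s(1+\beta_j),\qquad K_{j+1}=K_jL_j\Delta_j\quad(\text{if }j<s).$$
Let
$$R=2\max_{j\le s}\beta_jq_j,\qquad T=sR.$$
These numbers depend only on $s$. Extend the gadgets and their parameters to all indices $h\le T$ periodically, with period $s$. The levels thus form $R$ consecutive *periods* of length $s$.

Write $P_{\le h}=P_1\times\dots\times P_h$, and define $Q_{\le h}$ similarly. For $h=0$, each consists of the empty word. The layered instance is as follows.

- **Vertices.** The vertex set is the disjoint union of $P_{\le T}$ and $Q_{\le T}$.
- **Blue edges.** Join $x\in P_{\le T}$ to $y\in Q_{\le T}$ if $x_hy_h\in\Gamma_h$ for every $h$.
- **Clusters.** For $x\in P_{\le h-1}$ and $u\in U_h$, the *level-$h$ agent* $(x,u)$ is the set of vertices with prefix $x$ whose $h$-th letter is a port of $u$. The *level-$h$ hubs* $(y,w)$, for $y\in Q_{\le h-1}$ and $w\in W_h$, are defined in the same way.
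- **Costs.** Let $n_h=|P_{\le h-1}|\,|U_h|$ be the number of level-$h$ agents, and put $c_h=1/n_h$.

The costs strictly decrease, because $n_{h+1}\ge|P_{\le h}|=\beta_hq_hn_h>n_h$. Since $|P_j|=|Q_j|$ for all $j$, there are exactly $\beta_hn_h$ level-$h$ hubs. For fixed $s$, the construction takes polynomial time.

In recursive terms, each edge of $\Gamma_1$ is replaced by a copy of the instance built from $\Gamma_2,\dots,\Gamma_T$, with costs scaled by $1/|P_1|$. Edges with a common port share the corresponding side of their copies.

### 4.2 Completeness

**Lemma 5.** If $\varphi$ is satisfiable, then $\mathrm{OPT}\ge sR/2$.

*Proof.* Take the teams and the perfect matching $M_h$ of gadget $h$ given by (Y). No team is isolated, so some set $E_h\subseteq\Gamma_h$ of at least $|U_h|/2$ edges forms a forest on the teams. For $x\in P_{\le h-1}$, let $M(x)\in Q_{\le h-1}$ be its letter-by-letter partner. The map $x\mapsto M(x)$ is a bijection.

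For each $x\in P_{\le h-1}$ and each $pp'\in E_h$, put into $F_h$ one blue edge whose ends have prefixes $xp$ and $M(x)p'$. The sets $F_h$ are disjoint, because $h$ is the first coordinate in which such an edge leaves the matchings.

An edge of $F_{>h}$ uses matching edges in its first $h$ coordinates. Hence each $h$-component lies within one team of one copy $(\{x\}\times U_h)\cup(\{M(x)\}\times W_h)$. These copies are disjoint, and $F_h$ is a forest on their teams. So the sequence is admissible. Finally, $c_h|F_h|\ge1/2$ for each of the $sR$ levels. ∎

### 4.3 Soundness

**Lemma 6.** If $\varphi$ is unsatisfiable, then $\mathrm{OPT}\le4R$.

*Proof.* Fix an admissible sequence. The *ports* of a level-$h$ agent $(x,u)$ are the words $xp$, where $p$ is a port of $u$. Ports of level-$h$ hubs are defined likewise. We use three terms.

- A level-$h$ port is *used* if it is a prefix of an end of an edge in $F_{>h}$.
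- A level-$h$ cluster is *active* if it contains an end of an edge in $F_{\ge h}$.
- A cluster is *wasteful* if it is active and has an unused port.

Since $F_h$ is a forest on the $h$-components, $|F_h|$ is at most the number of $h$-components it touches. Every cluster in a touched component is active. We divide the touched components into three classes:

1. those containing a wasteful cluster;
2. the remaining ones with more than $L_h$ clusters;
3. all others, which we call *clean*.

Give each touched $h$-component weight $c_h=1/n_h$. It suffices to show that the total weight, over all levels, is at most $4R$.

**Class 1 has weight at most $R$.** Let $a_h$ and $b_h$ be the fractions of level-$h$ agents and hubs that are active, with $a_{T+1}=b_{T+1}=0$.

Active level-$h$ agents own exactly an $a_h$ fraction of $P_{\le h}$, including all its used ports. If a level-$(h+1)$ agent $(x,u)$ is active, then $x$ is used. So at least an $a_{h+1}$ fraction of $P_{\le h}$ is used. It follows that $a_h\ge a_{h+1}$, and that active level-$h$ agents have at most $(a_h-a_{h+1})|P_{\le h}|$ unused ports. The same argument applies to hubs.

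Since $|P_{\le h}|=|Q_{\le h}|=\beta_hq_hn_h$, class 1 has weight at most
$$\sum_h\beta_hq_h\big[(a_h-a_{h+1})+(b_h-b_{h+1})\big]\le\frac R2(a_1+b_1)\le R.$$

**Class 2 has weight at most $R$.** Level $h$ has $(1+\beta_h)n_h$ clusters, and therefore at most $n_h/s$ components of this class. The total weight is at most $T/s=R$.

**Class 3 has weight at most $2R$.** In a clean component, all ports of all clusters are used. In particular, the component contains an edge of $F_{>h}$, and hence an agent. *Mark* one agent in each clean component. Call a marked agent a *repeat* if it is contained in a marked agent of an earlier level of the same period.

The weight $1/n_h$ equals the fraction of $P_{\le T}$ covered by a level-$h$ agent. Within one period, the marked agents that are not repeats are pairwise disjoint. They have total weight at most $1$ per period, and at most $R$ overall.

It remains to bound the repeats. Fix $h$ and $x\in P_{\le h-1}$, and let
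$$U'=\{u\in U_h:(x,u)\text{ is a repeat}\}.$$
We claim that $|U'|\le|U_h|/s$.

Assume $U'\ne\emptyset$. Then, for some $i<h$ in the same period, the level-$i$ agent $A$ determined by $x_1\dots x_i$ is marked. Define
$$\mathcal N=\{y\in Q_{\le h-1}:\text{some edge of }F_{>h}\text{ has ends with prefixes }x\text{ and }y\}.$$
Let $y\in\mathcal N$. Since $F_{>h}\subseteq F_{>i}$, the level-$i$ hub determined by $y_1\dots y_i$ lies in the $i$-component of $A$. That component is clean, so there are at most $L_i$ possibilities for $y_1\dots y_{i-1}$. For $i\le j<h$, the letter $y_j$ is a $\Gamma_j$-neighbour of $x_j$. As $i$ and $h$ lie in the same period,
$$|\mathcal N|\le L_i\Delta_i\Delta_{i+1}\cdots\Delta_{h-1}\le K_h.$$

For $u\in U'$, let $Y_u$ be the set of $w\in W_h$ such that, for some $y\in\mathcal N$, the hub $(y,w)$ lies in the $h$-component of $(x,u)$.

The set $Y_u$ serves $u$. Indeed, for every port $p$ of $u$, the word $xp$ is used. So some edge of $F_{>h}$ has ends with prefixes $xp$ and $yp'$. Then $y\in\mathcal N$, $pp'\in\Gamma_h$, and the owner of $p'$ belongs to $Y_u$.

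Distinct marked level-$h$ agents lie in distinct $h$-components. Hence each $w$ belongs to at most $|\mathcal N|\le K_h$ of the sets $Y_u$. Property (N) now proves the claim.

Summing over $x$, the repeats of level $h$ have weight at most $1/s$. All repeats together have weight at most $T/s=R$. ∎

By Lemmas 5 and 6, it is NP-hard to distinguish $\mathrm{OPT}\ge sR/2$ from $\mathrm{OPT}\le4R$. Taking $s>8c$ proves Theorem 1. ∎

## 5. Proof of Theorem 2

We first use a second recursion to reduce a graph partitioning problem to StackMST. We then prove a large gap for that problem.

### 5.1 From partitioning to pricing

Let $G$ be a graph whose edges have colours in $[m]$. For $D\subseteq V(G)$, let $\operatorname{col}(D)$ be the number of colours on edges inside $D$. Define
$$\operatorname{cov}(G)=\max_{\mathcal D}\sum_{D\in\mathcal D}\operatorname{col}(D),$$
where $\mathcal D$ ranges over the partitions of $V(G)$.

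**Lemma 7.** There is a layered instance with $n=|V(G)|(2m)^{2m}$ vertices, constructible in time polynomial in $n$, such that
$$\operatorname{cov}(G)\le\mathrm{OPT}\le\operatorname{cov}(G)+2|V(G)|.$$

*Proof.* Let $X=[m]\times\{0,1\}$, $T=2m$, and $c_h=(2m)^{-h}$ for $h\le T$. The vertex set is $V(G)\times X^T$. For $x\in X^h$, the level-$h$ cluster $(v,x)$ consists of the vertices $(v,x')$ such that $x'$ has prefix $x$. Fix a representative vertex in each cluster, and an orientation of each edge of $G$.

For every $h\in[T]$, every $x\in X^{h-1}$ and every edge $vw$ of colour $\kappa$, add a blue edge between the representatives of $(v,x(\kappa,0))$ and $(w,x(\kappa,1))$. Call it the *copy of $vw$ at $x$*, and say it has *depth* $h$. Thus the instance consists of $2m$ rescaled copies of the same construction with one level fewer, linked by the edges of depth 1.

*Lower bound.* Fix an optimal partition $\mathcal D$. For each part, choose one edge of each colour occurring inside it. Let $F_h$ consist of all depth-$h$ copies of the chosen edges. Each $h$-component lies in a set $D\times\{x\}$ with $D\in\mathcal D$ and $x\in X^h$, and $F_h$ is a matching on these sets. So the sequence is admissible. Each of the $2m$ levels earns $\operatorname{cov}(G)/(2m)$.

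*Upper bound.* Take an admissible sequence. First discard, for each $h$, the depth-$h$ edges that lie in $F_{>h}$. By Lemma 3, they form a forest on the $|V(G)|(2m)^h$ level-$h$ representatives, and each earns at most $c_{h+1}$. The total loss is at most $T|V(G)|/(2m)=|V(G)|$. Now every edge of $F_j$ has depth at least $j$.

For $0\le j\le T$ and $x\in X^j$, consider the edges of $G$ that have a copy in $F_{>j}$ at a word with prefix $x$. Let $\mathcal D_x$ be the partition of $V(G)$ into the components of these edges. For $j\ge1$, the $j$-components are exactly the sets $D\times\{x\}$ with $D\in\mathcal D_x$. For $j<T$ and $\xi\in X$, the partition $\mathcal D_{x\xi}$ refines $\mathcal D_x$.

Let $j<T$. Each edge of $F_{j+1}$ is a copy, at a word with some prefix $x\in X^j$, of an edge inside some $D\in\mathcal D_x$. Fix $x$ and $D$, and let $r_\xi$ be the number of parts of $\mathcal D_{x\xi}$ inside $D$. The corresponding edges of $F_{j+1}$ form a forest on the $\sum_\xi r_\xi$ components $D'\times\{x\xi\}$ with $D'\subseteq D$.

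Identify the components that have the same $\xi$. This lowers the rank of the forest by at most $\sum_\xi(r_\xi-1)$. Edges of depth above $j+1$ become loops, and edges of depth $j+1$ with the same colour become parallel. So the forest has at most $\operatorname{col}(D)+\sum_\xi(r_\xi-1)$ edges.

Let $\mu_j$ be the average of $|\mathcal D_x|$ over $x\in X^j$. Summing over $D$ and $x$ gives
$$c_{j+1}|F_{j+1}|\le\frac{\operatorname{cov}(G)}{2m}+\mu_{j+1}-\mu_j.$$
Now sum over $j=0,\dots,T-1$ and use $\mu_T\le|V(G)|$. ∎

### 5.2 Parameters

We use ETH in the following equivalent form [10]: for some $\delta>0$, satisfiability of 3CNF formulas with $\nu$ clauses cannot be decided in deterministic time $O(2^{\delta\nu})$.

**Fact B** (quasilinear PCP [11, 12], as stated in [13]). There are constants $\varepsilon,a>0$ and $d\in\mathbb N$, and a polynomial-time map from 3CNF formulas $\varphi$ with $\nu$ clauses to 3CNF formulas $\Phi$ with $O(\nu\log^a\nu)$ clauses, with these properties. Each variable of $\Phi$ occurs in at most $d$ clauses. If $\varphi$ is satisfiable, so is $\Phi$. Otherwise, every assignment satisfies less than a $1-\varepsilon$ fraction of the clauses of $\Phi$.

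Let $\Phi$ have $N$ variables and $M$ clauses. By taking disjoint copies if necessary, assume $\nu\le N\le3M=O(\nu\log^a\nu)$. Assume $\nu$ is large, and set
$$\alpha=\frac1{\lceil\log^{a+1}\nu\rceil},\quad k=\Big\lfloor\frac{\sqrt\nu}{\log\nu}\Big\rfloor,\quad \ell=\lceil4\alpha N\rceil,\quad \lambda=\lceil2\log k\rceil+1,\quad t=2\alpha^{-6}\lambda^4.$$
Both $\ell$ and $k^2\log k$ are $O(\nu/\log\nu)$, and $t$ is an even integer of size $(\log\nu)^{O(1)}$.

As in Dinur and Manurangsi [13], our graph will encode local assignments to $k$ random-like subsets. We mask these assignments so that one satisfying assignment yields many cliques, in the spirit of Feige and Kilian [14]. For soundness, we decode a global assignment from any sufficiently dense subgraph with distinct edge colours.

### 5.3 Patterns

An *indexed graph* is a graph in which each vertex has an index in $[k]$ and adjacent vertices have different indices. The *colour* of an edge is the unordered pair of its indices, so there are $m=\binom k2$ colours. The graph is *rainbow* if its edges have distinct colours. For $J\subseteq[k]$, write $H[J]$ for the subgraph of $H$ induced by the vertices with index in $J$.

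A *pattern* is a rainbow indexed graph $H$ with at least two vertices, in which every vertex set $S$ with $0<|S|\le|V(H)|/2$ has more than $t|S|$ edges leaving it.

**Lemma 8.**

1. A pattern has at most $k^2$ vertices. Up to index-preserving isomorphism there are at most $k^{2k^2}$ patterns, and they can be listed in time $2^{O(k^2\log k)}$.
2. Every vertex of a pattern has neighbours with more than $t$ distinct indices. Deleting all vertices with indices in a set $I$, where $|I|\le t$, leaves a nonempty connected graph.
3. A rainbow graph with $v\ge1$ vertices and more than $tv\log v$ edges contains a pattern.

*Proof.* (1) A pattern has no isolated vertices, and each index meets at most $k-1$ edges. So each index has fewer than $k$ vertices. For each colour, specify either that it is absent or which two vertices its edge joins. This gives at most $(k^2+1)^m\le k^{2k^2}$ candidates, each checkable in time $2^{O(k^2)}$.

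(2) In a rainbow graph, the neighbours of a vertex have distinct indices. The first claim follows by taking $|S|=1$, and it implies that the deletion leaves some vertex. If the deletion disconnects the graph, let $S$ be a smallest remaining component. All edges leaving $S$ go to indices in $I$. There are at most $t|S|$ such edges, a contradiction.

(3) Take a smallest nonempty induced subgraph that satisfies the edge inequality, and let $v$ now denote its order. Then $v\ge2$. Suppose a set of size $b$, with $0<b\le v/2$, has at most $tb$ leaving edges. By minimality, the number of edges is at most
$$tb\log b+t(v-b)\log(v-b)+tb\le tv\log v,$$
a contradiction. ∎

The next proof adapts the component-merging argument for vertex sampling [15] to the sampling of indices.

**Lemma 9.** Let $H$ be a pattern, and let $J$ contain each index independently with probability $\alpha$. Then $H[J]$ is nonempty and connected with probability at least $1-\lambda k^2e^{-\lambda^2}$.

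*Proof.* Put $p=\alpha/\lambda$, so that $p^2t/2\ge\lambda^2$. We may couple $J$ to contain the union of $\lambda$ independent samples of density $p$. Call an index set $J'$ *dominating* if every vertex of $H$ has a neighbour in $H[J']$. Enlarging a dominating set never increases the number of components. By Lemma 8(2), the first sample is dominating except with probability $k^2e^{-pt}\le k^2e^{-\lambda^2}$.

Suppose the union $J'$ of the samples so far is dominating and $H[J']$ is disconnected. Fix a component $Z$ of $H[J']$, and let $S$ consist of $Z$ and its neighbours in $H$. Every other component of $H[J']$ is disjoint from $S$.

We greedily choose $t/2$ edges leaving $S$ whose sets of indices outside $J'$ are pairwise disjoint. At each step, let $I$ be the set of indices outside $J'$ on the edges already chosen. Then $|I|\le t$. Deleting these indices leaves a connected graph containing all of $H[J']$. This graph has an edge leaving $S$, which we choose next.

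Consider a chosen edge $vw$ with $v\in S$ and $w\notin S$. The vertex $v$ is a neighbour of $Z$. The vertex $w$ has a neighbour in $H[J']$, and that neighbour is not in $Z$. So if the next sample supplies the missing indices of $v$ and $w$, then $Z$ merges with another component. These $t/2$ events are independent, and each has probability at least $p^2$.

Hence, except with probability $k^2e^{-p^2t/2}\le k^2e^{-\lambda^2}$, every component merges with another, and the number of components at least halves. After $\lambda-1\ge\log k^2$ such rounds, one component remains. A union bound over the rounds finishes the proof. ∎

### 5.4 Distributing shares

We represent each variable $z$ of $\Phi$ as the XOR of two bits, its *shares*. A *role table* specifies $\rho_i(z)\in\{1,2,\bot\}$ for each index $i$ and variable $z$. This records which share of $z$, if any, index $i$ holds. Let $S_i=\{z:\rho_i(z)\ne\bot\}$.

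A pair $\{i,j\}$ *covers* a clause if $\{\rho_i(z),\rho_j(z)\}=\{1,2\}$ for every variable $z$ of the clause. A clause is *good* for a pattern $H$ if both of the following hold:

- it is covered by the colour of some edge of $H$;
- for each of its variables $z$ and each $b\in\{1,2\}$, the graph $H[\{i:\rho_i(z)=b\}]$ is nonempty and connected.

Otherwise the clause is *bad* for $H$.

**Lemma 10.** In deterministic time $2^{O(k^2\log k)}\operatorname{poly}(\nu)$, one can find a role table such that $|S_i|\le\ell$ for all $i$, and every pattern has fewer than $\varepsilon M$ bad clauses.

*Proof.* First choose the entries independently, taking each of the values $1$ and $2$ with probability $\alpha$.

Fix a pattern and a clause. By Lemma 8(2), we can greedily find $t/2$ edges of the pattern with pairwise disjoint index pairs. Each pair covers the clause with probability at least $\alpha^6$, independently. Together with Lemma 9, this shows that the clause is bad with probability at most
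$$\eta=e^{-\lambda^4}+6\lambda k^2e^{-\lambda^2}=o(1).$$

Greedily partition the clauses into $3d$ classes, each consisting of variable-disjoint clauses. Let $\operatorname{bad}(H,\mathcal K)$ be the number of clauses of class $\mathcal K$ that are bad for $H$. It is a sum of independent indicators. Put $\theta=\lfloor\varepsilon M/(3d)\rfloor$ and
$$\Psi=\sum_{H,\mathcal K}2^{\operatorname{bad}(H,\mathcal K)-\theta}+\sum_{i=1}^k2^{|S_i|-\ell}.$$
Then
$$\mathbb E\Psi\le3d\,k^{2k^2}(1+\eta)^M2^{-\theta}+k(1+2\alpha)^N2^{-\ell}<1.$$
Indeed, the first term is $2^{o(M)-\theta}$, and the second is at most $k2^{-\alpha N}$. Any table with $\Psi<1$ has the required properties.

We find such a table by the method of conditional expectations, fixing one entry at a time. Each summand of $\Psi$ is a constant times a product of independent factors, and each factor depends on at most $3k$ entries. Its conditional expectation can therefore be computed exactly in time $2^{O(k)}\operatorname{poly}(\nu)$. Lemma 8(1) bounds the number of summands. ∎

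### 5.5 The gap

Fix the table given by Lemma 10. Define an indexed graph $G$ on the vertex set $[k]\times\{0,1\}^\ell$, where $(i,\sigma)$ has index $i$. For each $i$, fix an injection $S_i\to[\ell]$. For a vertex $(i,\sigma)$ and $z\in S_i$, write $\sigma(z)$ for the corresponding bit.

For $i\ne j$, join $(i,\sigma)$ and $(j,\tau)$ if both conditions hold:

- **Consistency.** We have $\sigma(z)=\tau(z)$ whenever $\rho_i(z)=\rho_j(z)\ne\bot$.
- **Satisfaction.** Every clause covered by $\{i,j\}$ is satisfied by the values $\sigma(z)\oplus\tau(z)$.

**Lemma 11.** If $\varphi$ is satisfiable, then $\operatorname{cov}(G)\ge\frac{k-1}{16}|V(G)|$. Otherwise, $\operatorname{cov}(G)\le2t\log k\cdot|V(G)|$.

*Proof.* Suppose $\varphi$ is satisfiable, and let $x^*$ satisfy $\Phi$. Choose $y^1\in\{0,1\}^N$ uniformly, and put $y^2=y^1\oplus x^*$. For each $i$, let $\sigma_i(z)=y^{\rho_i(z)}(z)$ for $z\in S_i$, and choose the other bits of $\sigma_i$ uniformly. The vertices $(i,\sigma_i)$ form a clique containing all $m$ colours. Each $\sigma_i$ is uniform on $\{0,1\}^\ell$, because index $i$ holds at most one share of each variable.

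Sample $2^{\ell-2}$ such cliques independently. From each, remove the vertices that also occur in another sample. A given vertex of a given clique is removed with probability at most $1/4$, so each edge survives with probability at least $1/2$. The surviving sets are disjoint, and we complete them to a partition with singletons. Taking expectations,
$$\operatorname{cov}(G)\ge2^{\ell-2}\cdot\frac m2=\frac{k-1}{16}|V(G)|.$$

For the second assertion, suppose some set $D$ has $\operatorname{col}(D)>2t\log k\cdot|D|$. Choose one edge of each colour inside $D$. These edges form a rainbow graph on $v\le\min(|D|,k^2)$ vertices with more than $tv\log v$ edges. By Lemma 8(3), $G$ contains a pattern $H$.

Whenever $H[\{i:\rho_i(z)=b\}]$ is nonempty and connected, consistency forces all its vertices to give $z$ the same bit. Call that bit $y^b(z)$, and define $y^b(z)$ arbitrarily in the other cases.

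If a clause is good for $H$, some edge of $H$ covers it. The ends of that edge hold exactly the bits $y^1(z)$ and $y^2(z)$ for each variable $z$ of the clause. So $y^1\oplus y^2$ satisfies the clause. By Lemma 10, this assignment satisfies more than $(1-\varepsilon)M$ clauses, so $\varphi$ is satisfiable.

Thus, if $\varphi$ is unsatisfiable, every $D$ has $\operatorname{col}(D)\le2t\log k\cdot|D|$. Summing over the parts of a partition completes the proof. ∎

*Proof of Theorem 2.* Apply Lemma 7 to $G$. The resulting instance has $n=k2^\ell(2m)^{2m}$ vertices, so
$$\sqrt\nu\le\log n=O(\nu/\log\nu).$$
The whole reduction is deterministic and takes time $2^{O(\nu/\log\nu)}$.

By Lemmas 7 and 11, the bounds on $\mathrm{OPT}$ in the satisfiable and unsatisfiable cases differ by a factor of at least
$$\frac{k-1}{16(2t\log k+2)}\ge\frac{\sqrt\nu}{(\log\nu)^{C'}}$$
for an absolute constant $C'$. For large $\nu$, we have $\log n\le\nu$ and $\log\nu\le2\log\log n$. The factor therefore exceeds $\sqrt{\log n}/(\log\log n)^{C'+1}$.

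A polynomial-time algorithm with this ratio would decide $\varphi$ in time $2^{O(\nu/\log\nu)}$, contradicting ETH. ∎
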